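\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\def\fk{\mathfrak{k}}
\def\fh{\mathfrak{h}}
\def\sH{\mathsf{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Attainable Spectra and Stability Limits of\\ Cluster Synchronization in Multilayer Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Networks made of several kinds of oscillators can synchronize in clusters. The stability of such a state is studied by splitting the variational equation into blocks, which shortens the calculation but does not tell what its outcome can be. Here we determine the possible outcomes. We fix a directed or undirected multilayer network, its coupling functions and a cluster pattern, and vary only the autonomous node dynamics. Under explicit nondegeneracy conditions, we prove that the Floquet exponents of a cluster synchronous cycle can be assigned to any accuracy. Apart from forced multiplicities and the trivial zero exponent, the only constraint is one linear sum rule for each irreducible block. Whether nodes of given dissipation can stabilize a pattern is therefore decided by finitely many linear inequalities. With a common linear coupling, the best exponent of a block is set by its mean eigenvalue, whereas layers that share a linearization are limited by an extreme eigenvalue. This reverses a conjecture of Della Rossa et al.\ on dependent layer symmetries. Finally, we solve a six-oscillator network in which a mismatch between the layers stabilizes an otherwise unstable pattern.
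\end{abstract}

\section*{Introduction}

Many natural and engineered systems are assembled from units of several kinds. A motor circuit contains several classes of neurons, and a power system contains generators, loads and controllers. Such systems are modeled as multilayer networks, with one layer for each kind of unit \cite{kivela,boccaletti}. When the units oscillate, the network may split into clusters whose members move identically, a state called cluster synchronization (CS).

The stability of synchronous states is analyzed by decoupling the variational equation \cite{pc,pecora}. Della Rossa et al.\ \cite{dr} did this for the symmetry clusters of undirected multilayer networks. They obtained blocks of two kinds, associated with independent layer symmetries (ILS), which act in one layer, and with dependent layer symmetries (DLS), which act in several. Simultaneous block diagonalization gives the finest decoupling for any pattern of an undirected network \cite{zm,zlm}. Directed networks are treated by block triangularization \cite{brady,lodi}, and related algebraic reductions appear in \cite{deville}. These methods seek the smallest blocks that a constant change of coordinates can produce. They leave open which exponents the blocks can have, whether one block constrains another, and whether a given pattern can be made stable at all.

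Reference \cite{dr} also conjectured that DLS clusters are generally harder to stabilize when the layers differ than when they are alike. Mismatch is known to improve stability in particular models \cite{aronson,nm,sugitani}, including multiplex networks \cite{anwar}. Montanari, Zanin and Motter \cite{montanari} recently traced this effect to non-Hermiticity for states with a constant Jacobian, and showed that it is widespread. To our knowledge, the best exponent that can be reached on a given network has not been determined.

This paper makes two contributions. First, we solve the inverse problem for the block decomposition: we describe, up to closure, all the Floquet spectra that CS cycles can have on a fixed network with fixed couplings. This gives a necessary and sufficient condition for stabilizability. Second, we compute the optimal exponent of each block and compare it with the conjecture of \cite{dr}.

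The closest precedents are in vibrational control, where a single linear system can be stabilized by fast oscillatory terms when its trace is negative \cite{meerkov,crauel}. Sufficient conditions for stabilizing CS by vibrating the links are given in \cite{qin}. In our problem there is no external signal, the links are fixed, and all nodes of a cluster necessarily share one Jacobian. Node dynamics was designed for a given network in \cite{nijholt}, with the aim of producing chaos. In what follows we set up the equations, define the irreducible blocks, state the stability results, and work out examples. The proofs are in Methods.

\section*{Results}

\subsection*{Formulation and Dynamical Equations}

We use the model of \cite{dr}. Node $i$ of layer $\alpha=1,\dots,M$ has state $x_i^\alpha\in\R^{n^\alpha}$ and obeys
\begin{equation}\label{eq:net}
\dot x_i^\alpha=F^\alpha(x_i^\alpha)+\sum_{\beta}\sigma^{\alpha\beta}\sum_j A^{\alpha\beta}_{ij}H^{\alpha\beta}(x_j^\beta).
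\end{equation}
All functions are smooth, and $n^\alpha\ge2$. The matrices $A^{\alpha\beta}$ form the $N\times N$ supra-adjacency matrix $A$. Its entries are arbitrary real numbers, so directed and Laplacian couplings are included.

A pattern is a partition of the layers into clusters $u=1,\dots,L$. Let $\mathbf 1_u$ be the indicator vector of cluster $u$, let $E_u=\diag(\mathbf 1_u)$, and let $A_{uv}=E_uAE_v$. We require the partition to be equitable, that is, $A_{uv}\mathbf 1_v=Q_{uv}\mathbf 1_u$ for some numbers $Q_{uv}$. The orbits of the symmetry group are a special case. For $u$ in layer $\alpha$ and $v$ in layer $\beta$ we write $n_u=n^\alpha$, $W_u=\R^{n_u}$, $F_u=F^\alpha$ and $H_{uv}=\sigma^{\alpha\beta}H^{\alpha\beta}$. The CS solutions obey the quotient equations
\begin{equation}\label{eq:quot}
\dot q_u=F_u(q_u)+\sum_vQ_{uv}H_{uv}(q_v),
\end{equation}
and their perturbations $\eta\in\bigoplus_u (E_u\R^N)\otimes W_u$ obey
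\begin{equation}\label{eq:var}
\dot\eta=\Big[\sum_uE_u\otimes DF_u(q_u)+\sum_{u,v}A_{uv}\otimes DH_{uv}(q_v)\Big]\eta .
\end{equation}
A \emph{CS cycle} is a periodic solution of \eqref{eq:quot} in which no cluster is at rest. Its exponents are the numbers $T^{-1}\log|\rho|$, where $T$ is the period and $\rho$ runs over the Floquet multipliers of \eqref{eq:var}. The cycle is \emph{linearly stable} if all exponents are negative except for one zero. It is then an attractor of the full network.

Draw an arrow $v\to u$ when $Q_{uv}\ne0$, and call a cluster a \emph{root} if every cluster can be reached from it. We assume throughout that a root exists. This holds, for instance, in every strongly connected network with nonnegative weights.

\subsection*{Irreducible Blocks of Multilayer Networks}

Let $\cA$ be the real algebra generated by the matrices $E_u$ and $A_{uv}$. Choose a maximal chain of $\cA$-invariant subspaces of $\R^N$. By the Jordan--H\"older theorem \cite{lam}, its successive quotients do not depend on the chain, up to order and isomorphism. We call the non-isomorphic ones $S^0,\dots,S^R$ the \emph{irreducible blocks}, and write $m_r$ for the number of times $S^r$ occurs. In an undirected network they are the distinct blocks of the finest simultaneous block diagonalization \cite{zm}.

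The synchronous subspace $P=\mathrm{span}\{\mathbf 1_u\}$ is invariant, and so is the span $P'$ of the $\mathbf 1_u$ with $u$ not a root. The roots can all be reached from one another, so $P/P'$ is irreducible. We label it $S^0$. The blocks that occur in $\R^N/P$ are the transverse ones.

Each block splits into the parts $S^r_u=E_uS^r$. We say that it \emph{meets} cluster $u$ if $S_u^r\neq0$, and we define
\begin{equation}
a_{ru}=\dim S^r_u,\qquad b_{ru}=\tr\big(A_{uu}|_{S^r_u}\big),\qquad \nu_r=\sum_ua_{ru}n_u .
\end{equation}
The linear maps of $S^r$ that commute with $\cA$ form a division algebra $D_r$, isomorphic to $\R$, $\mathbb C$ or $\mathbb H$. We denote its dimension by $e_r\in\{1,2,4\}$. The parts of $S^0$ have dimension at most one, so $e_0=1$.

Equation \eqref{eq:var} induces an equation on the $\nu_r$-dimensional space $\hat S^r=\bigoplus_uS^r_u\otimes W_u$. We use the same hat notation for every invariant subspace. The exponents of this block equation are $\lambda_{r,1},\dots,\lambda_{r,\nu_r}$, and the largest is $\Lambda_r$.

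\subsection*{Stability Analysis}

To each cluster we attach two time averages,
\begin{equation}
d_u=\langle\dv F_u(q_u)\rangle,\qquad g_u=\langle\dv H_{uu}(q_u)\rangle .
\end{equation}
The number $-d_u$ is the dissipation of a node, the mean rate at which it contracts volume. For linear couplings $g_u$ is a fixed constant. Liouville's formula gives one sum rule for each block (Theorem \ref{thm:nec}),
\begin{equation}\label{eq:sum}
\sum_{j=1}^{\nu_r}\lambda_{r,j}=\tau_r(d,g):=\sum_u\big(a_{ru}d_u+b_{ru}g_u\big).
\end{equation}
In addition, every multiplicity in block $r$ is divisible by $e_r$, and block $0$ of a cycle contains a zero exponent. We call a family of lists $(\lambda_{r,j})$ with these three properties \emph{admissible} for $(d,g)$.

These conditions are elementary. Our main result is that there are no others, provided the couplings are nondegenerate. A point $p\in\R^{n^\beta}$ is \emph{regular} for layer $\beta$ if
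\begin{itemize}
\item[(i)] $\sigma^{\alpha\beta}DH^{\alpha\beta}(p)\ne0$ for every $\alpha$ with $A^{\alpha\beta}\neq0$;
\item[(ii)] when $A^{\beta\beta}\ne0$, the matrix $DH^{\beta\beta}(p)$ is not a multiple of the identity. If also $n^\beta=2$ and $A^{\beta\beta}$ is not symmetric, this matrix must have two distinct real eigenvalues.
\end{itemize}
For the usual coupling through a single variable, every point is regular.

\medskip\noindent
\textbf{Main result} (Theorem \ref{thm:main}). \emph{For each cluster $u$, choose a real number $d_u$ and a regular point $p_u$ of its layer, and set $g_u=\dv H_{uu}(p_u)$. Then every family admissible for $(d,g)$ is approximated, to any accuracy, by the block spectra of a CS cycle of \eqref{eq:net} with node divergences exactly $d_u$. Only the autonomous fields $F^\alpha$ have to be chosen.}
\medskip

The averages $g_u$ of any cycle lie in the range of $\dv H_{uu}$, which is an interval. So when regular points are dense, the main result describes the whole closure of the set of attainable spectra.

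A first consequence is that the blocks are dynamically independent (Corollary \ref{cor:ind}). Any subset of the blocks $1,\dots,R$ can be exactly the set of unstable ones. The optimality established in \cite{zm,brady} concerns changes of coordinates. The present statement excludes any general rule, however derived, that infers the stability of one of these blocks from that of the others.

A second consequence is an exact stabilizability test (Corollary \ref{cor:stab}). Suppose that regular points are dense. Then some choice of node fields produces a linearly stable CS cycle with divergences $d_u$ if and only if $m_0=1$ and
\begin{equation}\label{eq:test}
\sum_u\big(a_{ru}d_u+b_{ru}g_u\big)<0\qquad(r=0,\dots,R)
\end{equation}
for some $g_u$ in the range of $\dv H_{uu}$. A block contributes one linear inequality however large it is, and no Lyapunov exponent has to be computed. In a strongly connected network with nonnegative weights, $m_0=1$ holds automatically, because the Perron root is a simple eigenvalue of $A$ and belongs to $S^0$. Moreover, for $r\ge1$ the bound
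\begin{equation}\label{eq:floor}
\Lambda_r\ge\tau_r/\nu_r,
\end{equation}
which holds for periodic and chaotic motion alike, is approached by cycles in all these blocks at once.

We now turn to the conjecture of \cite{dr}, in the setting of its Van der Pol example. The matrix $A$ is symmetric and absorbs the coupling strengths. All nodes have dimension $n$, and all couplings are $x\mapsto Hx$, with $H$ not a multiple of the identity. Put $h=\tr H/n$, and compare systems of equal dissipation, $d_u=n\kappa$. Let $B_r$ be the symmetric matrix induced by $A$ on $S^r$, with eigenvalues $\mu$ and mean eigenvalue $\bar\mu_r$. For $r\geq1$, Corollary \ref{cor:dls} gives
\begin{align}
\Lambda_r&\ge\kappa+\max_\mu h\mu&&\text{if all clusters share one Jacobian }J(t),\label{eq:hom}\\
\inf\Lambda_r&=\kappa+h\bar\mu_r&&\text{if the node fields are free.}\label{eq:het}
\end{align}
When $h\ne0$, the second value is strictly smaller precisely when the block meets two or more clusters. In particular it is smaller for every block that meets two layers. Any DLS block of \cite{dr} with a nonzero inter-layer entry contains such a block. For $\kappa$ between $-\max_\mu h\mu$ and $-h\bar\mu_r$, the block is unstable for every shared Jacobian and can nevertheless be stabilized. A block confined to one cluster gains nothing.

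Layers of the same type can be understood in two ways, which coincide in the constant-Jacobian model behind the conjecture. If they share a Jacobian, Eqs.\ \eqref{eq:hom} and \eqref{eq:het} reverse the conjectured inequality. If they only share a vector field, and may follow different orbits, the infimum is again \eqref{eq:het}. In neither reading does a difference between the layers make the optimum worse.

Consider the network in Fig.\ 1 of \cite{dr}, with the coupling $H=0.15\diag(-1,0)$ used there. Its parallel block has trace $2$ and one coordinate in each of four clusters, two per layer. It has two ILS blocks, $(-2)$ and $(0)$, in layer $\alpha$, and one DLS block $\left(\begin{smallmatrix}0&\sqrt2\\ \sqrt2&0\end{smallmatrix}\right)$. With one divergence per layer, the four values of $\tau_r$ are
\[
2d^\alpha+2d^\beta-0.3,\qquad d^\alpha+0.3,\qquad d^\alpha,\qquad d^\alpha+d^\beta .
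\]
The pattern can therefore be stabilized exactly when $d^\alpha<-0.3$ and $d^\alpha+d^\beta<0$. For equal divergences $d$, the DLS block can be stabilized as soon as $d<0$, whereas a shared Jacobian requires $d<-0.15\sqrt2$. The binding constraint then comes from an ILS block.

The gain can be much larger in large networks. Take two paths of $m$ nodes, joined node to node, with diffusive coupling and $h>0$, and double the weight of the first link of one path. If each layer is a cluster, the transverse space is a single irreducible block (see Methods). A shared Jacobian gives $\Lambda\ge\kappa-3\pi^2h/(2m^2)$, while the true infimum is
\begin{equation}\label{eq:path}
\kappa-h\,\frac{3m-2}{m-1}<\kappa-3h .
\end{equation}
The limit on the synchronization rate is thus set by the mean degree instead of the algebraic connectivity.

\subsection*{A solvable testbed for cluster synchronization}

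The vector fields in the main result are built for the purpose. The conjecture also fails in its literal form, for standard oscillators with one mismatched parameter. Take two layers of three Stuart--Landau oscillators,
\begin{equation}\label{eq:sl}
\dot z_i^\alpha=\big(\tfrac12+\mathrm i\omega^\alpha-|z_i^\alpha|^2\big)z_i^\alpha-\tfrac12\sum_{j\ne i}z_j^\alpha+\sum_{j\ne i}z_j^\beta ,
\end{equation}
with the same equation for $\alpha$ and $\beta$ exchanged. The frequencies are $\omega^\alpha=\omega+\delta$ and $\omega^\beta=\omega-\delta$, with $\omega\neq0$. Every symmetry applies the same permutation to both layers, so every nontrivial symmetry is a DLS. The clusters are the two layers.

This system is solved in Methods. For $\delta=0$ there is exactly one CS cycle, and its largest transverse exponent is $+1/2$, whatever the common frequency. For $\delta=8/5$ there is a linearly stable CS cycle, and all its transverse exponents equal $-2/5$. The mismatch therefore stabilizes the pattern, and it attains the bound \eqref{eq:floor} exactly. At the dissipation of this cycle, any shared Jacobian would give a transverse exponent of at least $+3/5$.

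\section*{Discussion}

We have described the Floquet spectra that a cluster pattern can have on a fixed multilayer network with nondegenerate couplings. The network constrains them only through the multiplicities, dimensions and traces of its irreducible blocks. This turns the decomposition of \cite{dr,zm,brady} into an exact criterion for stabilizability, valid for equitable patterns and directed links. It also gives the exact limit of the stabilizing effect studied in \cite{montanari}, for cycles of given dissipation and unrestricted node fields. Coupling between layers helps because it lets the node dynamics spread the available damping evenly over all the modes of a block.

The result has limitations. The exponents are prescribed to arbitrary accuracy rather than exactly, and we do not bound the Jacobians required. Within a given family of oscillators, mismatch may help, as in Eq.\ \eqref{eq:sl}, or harm, as in the examples of \cite{dr}. Condition (ii) cannot simply be dropped. If the intra-layer coupling is $h$ times the identity, two one-dimensional blocks $(\mu)$ and $(\mu')$ in the same cluster have spectra that differ by the rigid shift $h(\mu-\mu')$. We have not treated scalar nodes, maps, or several coupling types between the same two layers. The optimum under a bound on the Jacobians remains open.

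\section*{Data availability}
All results are analytical. No data were generated or used.

\section*{Methods}

\subsection*{Formal Proofs}

The first theorem combines the known triangular reduction \cite{brady,deville} with Liouville's formula.

\begin{theorem}\label{thm:nec}
Consider a CS cycle, or almost any trajectory of a compactly supported ergodic invariant measure of \eqref{eq:quot}. The spectrum of \eqref{eq:var} consists of the spectra of the blocks, with block $r$ repeated $m_r$ times. In block $r$, Eq.\ \eqref{eq:sum} holds and all multiplicities are divisible by $e_r$. For a cycle, block $0$ has a zero exponent.
\end{theorem}

\begin{proof}
If $U$ is $\cA$-invariant, then $\hat U$ is invariant under \eqref{eq:var}. A maximal chain therefore puts \eqref{eq:var} in block triangular form, and isomorphic quotients give conjugate equations. The spectrum of a block triangular system is the union of the spectra of its diagonal blocks. For a cycle this is a statement about the eigenvalues of the monodromy matrix. For an ergodic measure it is a standard consequence of Oseledets' theorem \cite{arnold}.

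The exponents of a block add up to the time average of its trace. Only the terms with $u=v$ contribute, which gives \eqref{eq:sum}. The block equation commutes with $D_r$, so the solutions that grow at most at a given rate form a vector space over $D_r$. This gives the divisibility. Finally, $\dot q$ is a periodic solution in $\hat P$, and its image in $\hat S^0$ is nonzero.
\end{proof}

The converse takes three steps. We first treat the node Jacobians as controls, then select a monodromy matrix, and finally realize it by autonomous fields. Fix regular points $p_u$ and numbers $d_u$. Put $\sH_{uv}=DH_{uv}(p_v)$, $g_u=\tr\sH_{uu}$ and $\kappa_u=d_u/n_u$, and define
\[
Y=\sum_u\kappa_uE_u\otimes I+\sum_{u,v}A_{uv}\otimes\sH_{uv},\qquad
Z=\sum_u\frac1{n_u}\,(d_uE_u+g_uA_{uu})\otimes I .
\]
A \emph{control} is a family of piecewise continuous matrices $U_u(t)$ on an interval $[0,T]$, with $\int_0^T\tr U_u\,dt=0$ for each $u$. Its transition matrix solves
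\[
\dot\Phi=\Big[Y+\sum_uE_u\otimes U_u(t)\Big]\Phi,\qquad\Phi(0)=I .
\]
Let $\cR$ be the closure of the set of all pairs $(T,\Phi(T))$ in $[0,\infty)\times GL$. Concatenation of controls makes $\cR$ a semigroup, in which times add and matrices multiply. The set
\[
K=\{k:\ (0,k)\in\cR\text{ and }(0,k^{-1})\in\cR\}
\]
is a closed matrix group. Let $\fk$ be its Lie algebra. We write $\cA_{uv}=E_u\cA E_v$. We let $\fh_{uv}$ be the space of all linear maps $W_v\to W_u$ when $u\ne v$, and the space of traceless maps of $W_u$ when $u=v$.

\begin{lemma}\label{lem:fast}
We have $(1,e^Z)\in\cR$, and $\cA_{uv}\otimes\fh_{uv}\subset\fk$ for all $u,v$.
\end{lemma}

\begin{proof}
We use the saturation method of Jurdjevic and Kupka \cite{jk}. Let
\[
\cW=\{(a,X):\ (sa,e^{sX})\in\cR\text{ for all }s\ge0\}.
\]
This is a closed cone, and it is convex by the Trotter product formula. A matrix $X$ lies in $\fk$ exactly when both $(0,X)$ and $(0,-X)$ lie in $\cW$. Since $\cW$ is a closed cone,
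\begin{equation}\label{eq:lim}
(1,X_s)\in\cW\ \text{ and }\ s^{-j}X_s\to X\ \text{ as } s\to\infty,\ \ j\geq1\quad\Longrightarrow\quad(0,X)\in\cW .
\end{equation}
Constant traceless controls and \eqref{eq:lim} give $E_u\otimes\fh_{uu}\subset\fk$.

We may add a short pulse $-U_u/\epsilon$ before a control and a pulse $U_u/\epsilon$ after it, each of duration $\epsilon$. Their trace integrals cancel, whatever the matrices $U_u$ are. As $\epsilon\to0$, the effect is a conjugation by $\sum_uE_u\otimes e^{U_u}$. Hence $\cR$ and $\cW$ are invariant under conjugation by every $G=\sum_uE_u\otimes G_u$ with $\det G_u>0$.

\emph{Links between clusters.} Let $u\ne v$ and $A_{uv}\ne0$. Conjugate $Y$ with $G_u=sI$, $G_v=s^{-1}I$, and the identity on the other clusters. The only term of order $s^2$ is $A_{uv}\otimes\sH_{uv}$, so $(0,A_{uv}\otimes\sH_{uv})\in\cW$.

The diagonal sign matrices on $W_u$ with determinant one add up to zero. Conjugating by all of them except the identity, and adding the results, gives $(0,-A_{uv}\otimes\sH_{uv})\in\cW$. The space $\{X:A_{uv}\otimes X\in\fk\}$ is therefore nonzero, by (i). Taking brackets shows that it is closed under left multiplication by $\fh_{uu}$ and right multiplication by $\fh_{vv}$. Traceless matrices generate the full matrix algebra, so this space is $\fh_{uv}$.

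\emph{Links inside a cluster.} Let $A_{uu}\ne0$. Conjugate $Y$ with $G_u=I+s\,x\xi^T$, where $\xi^Tx=0$. The coefficient of $s^2$ gives
\begin{equation}\label{eq:loop}
\big(0,\ -(\xi^T\sH_{uu}x)\,A_{uu}\otimes x\xi^T\big)\in\cW .
\end{equation}
Since $\sH_{uu}$ is not scalar, we can arrange that $\xi^T\sH_{uu}x=-1$. In a suitable basis of $W_u$, with matrix units $\mathsf e_{ij}$, we then have $(0,A_{uu}\otimes \mathsf e_{12})\in\cW$. There are three cases.
\begin{itemize}
\item If $n_u\ge3$, conjugation with $\diag(-1,1,-1,1,\dots,1)$ reverses the sign of this element.
\item If $n_u=2$ and $A_{uu}$ is symmetric, conjugation with a quarter turn gives $-A_{uu}\otimes \mathsf e_{21}$. The sum $X=A_{uu}\otimes(\mathsf e_{12}-\mathsf e_{21})$ is skew-symmetric. Its exponentials lie in a compact group, so those at negative times are limits of those at positive times. Thus $X\in\fk$.
\item Otherwise $\sH_{uu}=\diag(h_1,h_2)$ in some basis, with $h_1\ne h_2$. Adding \eqref{eq:loop} for the two choices $x=(1,\pm1)$, $\xi=(1,\mp1)$ gives a nonzero multiple of $A_{uu}\otimes\diag(1,-1)$. A quarter turn reverses its sign.
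\end{itemize}
In each case $\{X\in\fh_{uu}:A_{uu}\otimes X\in\fk\}$ is a nonzero ideal of the simple Lie algebra $\fh_{uu}$. It is therefore all of $\fh_{uu}$.

It follows that $Z-Y\in\fk$. Adding $(0,Z-Y)$ to $(1,Y)$ gives $(1,Z)\in\cW$, which is the first claim.

\emph{Products.} Call $a\in\cA_{uv}$ good if $a\otimes\fh_{uv}\subset\fk$. The matrices $E_u$ and $A_{uv}$ are good. So are the powers of $A_{uu}$, because
\[
[A_{uu}^j\otimes X,\ A_{uu}\otimes X']=A_{uu}^{j+1}\otimes[X,X'].
\]
Now let $a\in\cA_{uu'}$ and $b\in\cA_{u'v}$ be good. If $u\ne v$, then $[a\otimes X,b\otimes X']=ab\otimes XX'$, and the products $XX'$ span $\fh_{uv}$. If $u=v\ne u'$, take $X=x\zeta^T$ and $X'=y\xi^T$ with $\zeta^Ty=1$ and $\xi^Tx=0$. Then $X'X=0$, so the bracket equals $ab\otimes x\xi^T$, and such matrices $x\xi^T$ span $\fh_{uu}$. In both cases $ab$ is good.

Every nonzero product of two or more matrices $A_{uv}$ is either a power of one $A_{uu}$ or splits in one of these two ways. Induction on its length finishes the proof.
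\end{proof}

\begin{lemma}\label{lem:target}
Let $(\lambda_{r,j})$ be admissible, with $\lambda_{r,j}\ne0$ for $r\ge1$. Then there is a matrix $\Psi$, with $(1,\Psi)\in\cR$, that has two properties. Its eigenvalues on $\hat S^r$ have moduli $e^{\lambda_{r,j}}$. It fixes a vector $w^*\in\hat P\cong\bigoplus_uW_u$ all of whose components $w^*_u$ are nonzero.
\end{lemma}

\begin{proof}
The blocks are irreducible and pairwise non-isomorphic. By Wedderburn's theorem \cite{lam}, $\cA$ maps onto the product over $r$ of the algebras of all $D_r$-linear maps of $S^r$.

Fix $r$. Take a $D_r$-basis of $\hat S^r$ indexed by triples $(u,i,a)$, where $i$ labels a basis vector of $S^r_u$ and $a$ labels a basis vector of $W_u$. Consider a matrix with a single entry, an arbitrary element of $D_r$, in position $((u,i,a),(v,j,b))$. Suppose that $u\ne v$ or $a\ne b$. By Lemma \ref{lem:fast}, some element of $\cA_{uv}\otimes\fh_{uv}\subset\fk$ acts as this matrix on $\hat S^r$ and as zero on all other blocks. The remaining off-diagonal positions have $u=v$, $a=b$ and $i\ne j$. They are obtained as brackets through an index $(u,j,b')$ with $b'\ne a$.

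The exponentials of these matrices are the elementary transvections, which generate $SL(\nu_r/e_r,D_r)$. So an element of $K$ can be chosen to act on all the blocks as arbitrary, independently prescribed elements of these groups.

Let $\Delta_r$ be the diagonal matrix over $D_r$ whose real eigenvalues are the $e^{\lambda_{r,j}}$. The trace of $Z$ on $\hat S^r$ is $\tau_r$. By \eqref{eq:sum}, $\Delta_re^{-Z}$ has real determinant one on $\hat S^r$. For $D_r=\R$ or $\mathbb H$, it therefore lies in $SL(\nu_r/e_r,D_r)$. For $D_r=\mathbb C$, the same holds after $\Delta_r$ is multiplied by a number of modulus one. Hence some $\Psi=ke^Z$, with $k\in K$, acts as $\Delta_r$ on every block, and $(1,\Psi)\in\cR$.

Since $D_0=\R$, the matrix $\Psi$ fixes a nonzero vector of $\hat S^0=\hat P/\hat P'$. The blocks in $P'$ meet no root, so they differ from $S^0$. Thus $\Psi-I$ is invertible on $\hat P'$, and the fixed vector lifts to a fixed vector $w^*\in\hat P$. It has $w^*_o\ne0$ for some root $o$.

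Suppose that $w_u^*=0$. A path of arrows from $o$ to $u$ gives $a\in\cA_{uo}$ with $a\mathbf 1_o=\mathbf 1_u$. Choose $X$ with $Xw^*_o\ne0$. The matrix $k'=I+a\otimes X=\exp(a\otimes X)$ lies in $K$. It makes the $u$-component of $w^*$ nonzero and leaves the other components unchanged. Replacing $(\Psi,w^*)$ by $(k'\Psi k'^{-1},k'w^*)$ preserves the block spectra and membership in $\cR$. We repeat this for each vanishing component.
\end{proof}

In an autonomous network the Jacobians are not free controls. They must carry the velocity of the cycle along, and they must come from a single-valued vector field. The next lemma shows that these requirements cost nothing. Its last step is in the spirit of Franks' lemma \cite{franks}.

\begin{lemma}\label{lem:real}
Let $(1,\Psi)\in\cR$, and let $\Psi$ fix a vector $w^*\in\hat P$ with all components nonzero. Then there are smooth fields $F^\alpha$ and a CS cycle with node divergences $d_u$, whose period and monodromy matrix are arbitrarily close to $(1,\Psi)$. The orbit of cluster $u$ can be placed arbitrarily close to $p_u$, and the orbits of different clusters can be made disjoint.
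\end{lemma}

\begin{proof}
For $w\ne0$ and $\rho$ in $\R^n$, with $n\ge2$, define
\[
C(w,\rho)=\frac{\rho w^T}{|w|^2}-\frac{w^T\rho}{(n-1)|w|^2}\Big(I-\frac{ww^T}{|w|^2}\Big).
\]
This matrix is traceless and linear in $\rho$. It satisfies $C(w,\rho)w=\rho$ and $C(sw,s\rho)=C(w,\rho)$. We also use the fact that transition matrices depend continuously on the coefficients in the $L^1$ norm.

\emph{Step 1: a solution with no vanishing component.} Choose a smooth control with $(T,\Phi(T))$ close to $(1,\Psi)$. Consider the solutions $w(t)=\Phi(t)w(0)$ in $\hat P$. The initial data for which $w_u(t)=0$ at some time form a smooth one-parameter family of subspaces of codimension $n_u\ge2$. This set has measure zero. We may therefore take $w(0)$ close to $w^*$ and such that no $w_u$ vanishes on $[0,T]$.

Then $w(T)$ is also close to $w^*$. The group $SL(W_u)$ is transitive on nonzero vectors, so there are $k_u\in SL(W_u)$ close to $I$ with $k_uw_u(T)=w_u(0)$. With $k=\sum_uE_u\otimes k_u$, the matrix $k\Phi(T)$ is close to $\Psi$. These choices now stay fixed.

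\emph{Step 2: arcs without self-intersections.} Choose $c>\max|\dot w_u|/\min|w_u|$ for all $u$, and put $y_u(t)=\int_0^te^{cs}w_u(s)\,ds$. For $t_1<t_2$,
\[
|y_u(t_2)-y_u(t_1)|\ge\int_{t_1}^{t_2}e^{cs}\big(\min|w_u|-(t_2-s)\max|\dot w_u|\big)\,ds>0,
\]
because the mean of $t_2-s$ with weight $e^{cs}$ is less than $1/c$. So each $y_u$ is an embedded arc. Put $J_u=(\kappa_u+c)I+U_u$ on $[0,T]$. The system
\begin{equation}\label{eq:model}
\dot\eta=\Big[\sum_uE_u\otimes J_u(t)+\sum_{u,v}A_{uv}\otimes\sH_{uv}\Big]\eta
\end{equation}
then has the solution $\dot y\in\hat P$ and the transition matrix $e^{cT}\Phi(T)$.

\emph{Step 3: closing the arcs.} Extend $y_u$ to a smooth embedded closed curve $\gamma_u(\theta)$ of period $T+1$. This is possible because a slightly prolonged arc has a tubular neighborhood diffeomorphic to a box, in which the arc is straight and can be closed. Choose a smooth path $G_u(\theta)$ in $GL^+(W_u)$, for $T\le\theta\le T+1$, such that
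\[
G_u(T)=I,\qquad G_u(T+1)=e^{-cT}k_u,\qquad G_u(\theta)\gamma_u'(T)=\gamma_u'(\theta).
\]
The conditions agree at $\theta=T+1$, since $e^{-cT}k_u\gamma'_u(T)=w_u(0)=\gamma_u'(T+1)$. Such a path exists because $G\mapsto G\gamma'_u(T)$ is a fiber bundle over $W_u\setminus\{0\}$. Its fiber is diffeomorphic to $GL^+(n_u-1)\times\R^{n_u-1}$, which is connected.

We now run through the closing parts of all the curves in a short time $\epsilon_1$. Take a smooth function $\theta(t)$ with $\dot\theta>0$, equal to $t$ on $[0,T]$ and to $t+1-\epsilon_1$ near $t=T+\epsilon_1$. Then $y_u=\gamma_u\circ\theta$ is a smooth embedded curve of period $T+\epsilon_1$. On $[T,T+\epsilon_1]$ define
\[
\Gamma_u=\dot\theta\,G_u(\theta),\qquad C_u=C\big(\dot y_u,-(Y\dot y)_u\big),\qquad J_u=\dot\Gamma_u\Gamma_u^{-1}+\kappa_uI+C_u .
\]
Since $\dot y_u(t)=\Gamma_u(t)\dot y_u(T)$, the vector $\dot y$ again solves \eqref{eq:model}.

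Write $\Gamma$, $G$ and $C$ for the corresponding sums over clusters, such as $\Gamma=\sum_uE_u\otimes\Gamma_u$. The substitution $\eta=\Gamma\xi$ gives
\[
\dot\xi=G^{-1}(Y+C)G\,\xi .
\]
The large factor $\dot\theta$ is common to all clusters, so it cancels here, and it also cancels in $C_u$. The coefficient is thus a function of $\theta$ alone, bounded independently of $\epsilon_1$. The transition matrix over the closing interval is $e^{-cT}k\,(I+O(\epsilon_1))$. Hence the monodromy matrix tends to $k\Phi(T)$ as $\epsilon_1\to0$.

The integral of $\tr J_u$ is $d_uT+n_ucT$ over the first interval and $d_u\epsilon_1-n_ucT$ over the second. So the mean of $\tr J_u$ is exactly $d_u$. We fix a small $\epsilon_1$.

\emph{Step 4: the vector fields.} Translate the curves $y_u$ so that they are disjoint, and put $q_u=p_u+\epsilon_2y_u$. For small $\epsilon_2$ these curves are disjoint too. Let $\bar J_u$ be a periodic mollification of $J_u$, and define
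\[
\rho_u=\ddot y_u-\bar J_u\dot y_u-\sum_vQ_{uv}DH_{uv}(q_v)\dot y_v,\qquad\tilde J_u=\bar J_u+C(\dot y_u,\rho_u).
\]
As $\epsilon_2$ and the mollification width tend to zero, $\rho_u\to0$ and $\tilde J_u\to J_u$ in $L^1$. The mean trace of $\tilde J_u$ is still $d_u$.

The function $f_u=\dot q_u-\sum_vQ_{uv}H_{uv}(q_v)$ satisfies $\dot f_u=\tilde J_u\dot q_u$. On a tubular neighborhood of the orbit of each cluster $u$ in layer $\alpha$, set
\[
F^\alpha\big(q_u(t)+z\big)=f_u(t)+\tilde J_u(t)z\qquad\text{for } z\perp\dot q_u(t),
\]
and extend $F^\alpha$ with smooth cutoffs. Then $q$ solves \eqref{eq:quot}. Also $DF^\alpha(q_u)=\tilde J_u$, in the normal directions by definition and in the tangent direction because $\dot f_u=\tilde J_u\dot q_u$. The coefficients of \eqref{eq:var} converge in $L^1$ to those of \eqref{eq:model}, so the monodromy matrices converge as well.
\end{proof}

\begin{theorem}\label{thm:main}
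Let $p_u$ be regular points, let $g_u=\dv H_{uu}(p_u)$, and let $d_u$ be real numbers. Let $(\lambda_{r,j})$ be admissible for $(d,g)$, and let $\epsilon>0$. Then there are smooth autonomous fields $F^\alpha$ and a CS cycle of \eqref{eq:net} such that the node divergences equal $d_u$, the coupling divergences are within $\epsilon$ of $g_u$, and the exponents of each block $r$ are within $\epsilon$ of the $\lambda_{r,j}$. Layers of equal dimension may be given the same field.
\end{theorem}

\begin{proof}
Since $n_u\ge2$, each list consists of $\nu_r/e_r\ge2$ groups of equal numbers. A small admissible perturbation therefore removes all zeros from the lists with $r\ge1$. We then apply Lemmas \ref{lem:target} and \ref{lem:real}. The block exponents depend continuously on the period and the monodromy matrix. The orbits of all clusters are disjoint, so in Step 4 one field can serve all layers of a given dimension.
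\end{proof}

\begin{corollary}\label{cor:ind}
Suppose that every layer has a regular point. For any $\mathcal I\subset\{1,\dots,R\}$, there are node fields and a CS cycle with $\Lambda_r>0$ for $r\in\mathcal I$, with $\Lambda_r<0$ for the other $r\geq1$, and with $\Lambda_0=0$.
\end{corollary}

\begin{proof}
Take the $d_u$ so negative that every $\tau_r<0$. For $r\in\mathcal I$, choose one of the groups in list $r$ positive and use another to satisfy \eqref{eq:sum}. For the other $r\geq1$, use the constant list $\tau_r/\nu_r$. For $r=0$, use one zero and $\nu_0-1$ copies of $\tau_0/(\nu_0-1)$. Theorem \ref{thm:main} with small $\epsilon$ preserves all strict signs. The one remaining exponent of block $0$ is exactly zero by Theorem \ref{thm:nec}.
\end{proof}

\begin{corollary}\label{cor:stab}
Suppose that regular points are dense for every layer. A linearly stable CS cycle with node divergences $d_u$ exists for some node fields if and only if $m_0=1$ and \eqref{eq:test} holds for some $g_u$ in the range of $\dv H_{uu}$. For any such $g_u$, whether or not \eqref{eq:test} holds, the bounds \eqref{eq:floor} with $r\ge1$ can be approached simultaneously.
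\end{corollary}

\begin{proof}
A linearly stable cycle has a single zero exponent. It lies in block $0$, so $m_0=1$. All other exponents are negative and $\nu_r\ge2$, so every $\tau_r<0$.

Conversely, choose regular points at which $\dv H_{uu}$ is close enough to $g_u$ to preserve \eqref{eq:test}. The lists of the previous proof, with $\mathcal I$ empty, give a linearly stable cycle. The constant lists also give the last statement, because admissibility places no sign condition on $\tau_r$.
\end{proof}

\begin{corollary}\label{cor:dls}
In the undirected setting of Eqs.\ \eqref{eq:hom} and \eqref{eq:het}, both formulas hold. For $h\ne0$, we have $h\bar\mu_r<\max_\mu h\mu$ if and only if block $r$ meets at least two clusters.
\end{corollary}

\begin{proof}
Every point is regular, and $\tau_r/\nu_r=\kappa+h\bar\mu_r$. So \eqref{eq:het} follows from Corollary \ref{cor:stab}. The generators of $\cA$ are closed under transposition, so $S^r$ can be identified with an invariant subspace, and $B_r$ is symmetric.

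With a shared Jacobian, diagonalizing $B_r$ splits the block into the equations $\dot\xi=(J(t)+\mu H)\xi$. The exponents of each have mean $\kappa+h\mu$, which gives \eqref{eq:hom}.

The strict inequality holds exactly when $B_r$ is not scalar. If $B_r$ is scalar, each $S^r_u$ is invariant, so the block meets only one cluster. If the block meets only one cluster, it is irreducible under the single symmetric matrix $B_r$, so it is one-dimensional.
\end{proof}

\subsection*{Computing the blocks of a network of two paths}

Let $\mathcal L$ be the Laplacian of the path on $m\geq2$ nodes, and let $z=(1,-1,0,\dots,0)^T$. The network is
\[
A^{\alpha\alpha}=-\mathcal L-I,\qquad A^{\beta\beta}=-\mathcal L-zz^T-I,\qquad A^{\alpha\beta}=A^{\beta\alpha}=I .
\]
An invariant subspace of the transverse space $\mathbf 1^\perp\oplus\mathbf 1^\perp$ has the form $U\oplus U$, with $U$ invariant under $\mathcal L$ and $zz^T$. The eigenvalues of $\mathcal L$ are simple. Its eigenvectors in $\mathbf 1^\perp$ are $\phi_k(j)=\cos(\pi k(j-\frac12)/m)$ for $1\le k<m$, and
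\[
z^T\phi_k=2\sin(\pi k/m)\sin(\pi k/2m)\ne0 .
\]
A nonzero $U$ contains some $\phi_k$, hence $z$, and hence every $\phi_k$. So the transverse space is irreducible. Its dimension is $2(m-1)$ and its trace is $-(6m-4)$, which gives \eqref{eq:path}.

Now normalize $\phi_1$, and let $\ell=4\sin^2(\pi/2m)\le\pi^2/m^2$ be its eigenvalue. The Rayleigh quotient of $A$ at $(\phi_1,\phi_1)$ is $-\ell-\frac12(z^T\phi_1)^2$. This is at least $-\frac32\ell$, because $(z^T\phi_1)^2\le\phi_1^T\mathcal L\phi_1=\ell$. Equation \eqref{eq:hom} then gives the stated bound for a shared Jacobian.

\subsection*{Mathematical solution of the testbed}

The quotient of \eqref{eq:sl} has the cycle $z^{\alpha,\beta}=\sqrt\varrho\,e^{\mathrm i(\omega t\pm\phi/2)}$ whenever
\[
\delta=2\sin\phi,\qquad\varrho=2\cos\phi-\tfrac12>0 .
\]
Perturb it along an eigenvector of $\mathbf 1\mathbf 1^T-I$ with eigenvalue $\mu$. The value $\mu=2$ is parallel and $\mu=-1$ is transverse. In the frame that rotates with each layer,
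\[
\dot\xi^\alpha=\big(\tfrac{1-\mu}2-2\varrho+\mathrm i\delta\big)\xi^\alpha-\varrho\,\overline{\xi^\alpha}+\mu e^{-\mathrm i\phi}\xi^\beta .
\]
The equation for $\xi^\beta$ has the layers exchanged and the signs of $\delta$ and $\phi$ reversed. The two subspaces $\xi^\beta=s\,\overline{\xi^\alpha}$, with $s=\pm1$, are invariant. On each, the equation has the form $\dot\xi=a\xi+b\bar\xi$, with eigenvalues $\mathrm{Re}\,a\pm\sqrt{|b|^2-(\mathrm{Im}\,a)^2}$. These are
\[
\tfrac{1-\mu}2-2\varrho\pm\sqrt{(\varrho-s\mu\cos\phi)^2+(\mu^2-4)\sin^2\phi}\,.
\]
For $\mu=2$ they equal $0$, $-2\varrho$, $-1-2\varrho$ and $-1-4\varrho$. The cycle is thus always stable within the synchronous subspace. For $\mu=-1$ they equal
\[
1-2\varrho\pm\sqrt{(\varrho+s\cos\phi)^2-3\sin^2\phi}\,.
\]

At $\delta=0$ we have $\varrho=3/2$, and the largest transverse eigenvalue is $1/2$. There is no other CS cycle. Indeed, in the rotating frame the quotient is the gradient flow of the rotation-invariant function
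\[
\tfrac14\big(|z^\alpha|^2+|z^\alpha|^4+|z^\beta|^2+|z^\beta|^4\big)-2\,\mathrm{Re}\big(z^\alpha\overline{z^\beta}\big),
\]
so every cycle is an equilibrium in that frame. An equilibrium satisfies $2z^\beta=(\frac12+|z^\alpha|^2)z^\alpha$ and the same equation with the layers exchanged. The two phases therefore agree. The two moduli are exchanged by an increasing map, so they agree as well.

At $\delta=8/5$, take $\cos\phi=3/5$, so that $\varrho=7/10$. Both radicands are negative, since $(13/10)^2<48/25$. All transverse exponents then equal $1-2\varrho=-2/5$. Here $d_u=1-4\varrho=-9/5$ and $g_u=-1$. The transverse block has $a_{ru}=1$ and $b_{ru}=-1$ in both layers, so $\tau_r/\nu_r=-2/5$ and \eqref{eq:floor} is an equality.

With the coupling strengths absorbed, this block is $\left(\begin{smallmatrix}1/2&-1\\-1&1/2\end{smallmatrix}\right)$ and $h=1$. The proof of \eqref{eq:hom} does not use regularity, so it applies here. It gives $\Lambda_r\ge-\frac9{10}+\frac32=\frac35$ for any shared Jacobian with this dissipation.

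\end{document}
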